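\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{\textbf{A Conserved Mass, Run-Away Motion \& Exact Type II Einstein-Maxwell Fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Newman showed, in a truncated expansion about the Reissner-Nordstr\"om metric, that the source of a type II Einstein-Maxwell field obeys the Abraham-Lorentz-Dirac equation, and asked whether recoil could damp its run-away solutions. We treat the full equations, with no expansion. Every such field with a nowhere vanishing Coulomb part, twisting or not, has an exactly conserved mass $M$. It follows that a run-away leaving a Kerr-Newman state can never be damped to a bounded motion of non-negative energy. In the twist-free case we obtain an exact law of motion with inertial mass $M$, and a lower bound for the radiated power. The bound shows that every solution with $M>0$ that exists for all future time either approaches Reissner-Nordstr\"om exponentially in the mean or radiates an infinite energy. Finally, although the Cauchy problem is ill posed, we construct for every smooth initial wave front and every sufficiently small charge a global solution without run-away.
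\end{abstract}

\section{Introduction}

The algebraically special Einstein-Maxwell fields offer a rare chance to follow radiation and its back reaction in the exact theory. Their radial dependence is explicit, and only a system of equations on future null infinity remains \cite{Lind}. Newman \cite{N} read this system as the mechanics of the source, which he called a type II particle. Linearizing three of the four equations about Reissner-Nordstr\"om and keeping the harmonics $l\le2$, he found the momentum $Mv-\frac23q^2v'$ and the Abraham-Lorentz-Dirac (ALD) equation with additional recoil forces. Related approximations appear in \cite{NP,KNS,KNSS}. He left open whether these forces can damp the run-away solutions.

Much of what is known without approximation concerns the twist-free, or Robinson-Trautman-Maxwell, fields. Lun and Chow \cite{LC}, following Singleton, showed that Reissner-Nordstr\"om is a saddle of the linearized equations, with the ALD rate in the dipole mode, and they exhibited a conserved mass integral. They argued that solutions with an apparent horizon should settle down, but proved neither existence nor convergence. A charged version of Chru\'sciel's convergence theorem \cite{Ch} was conjectured in \cite{KNS}. Kozameh, Kreiss and Reula \cite{KKR} then proved that the Cauchy problem is ill posed, and concluded that even a small charge destroys the Robinson-Trautman construction. In the twisting case, Lind \cite{Lind} identified the regular non-radiating solutions with Kerr-Newman.

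In this work nothing is linearized or truncated. We find a conserved mass $M$ for the \textit{twisting} equations, which reduces to that of \cite{LC} when the twist vanishes. It fixes the final Bondi mass of every bounded solution, and this answers Newman's question in the negative. For twist-free fields we go further. We write the law of motion exactly, we drop the boundedness assumption, and we prove that the only alternative to settling down is an unlimited loss of energy or a breakdown of the solution. We also show that \textit{every smooth vacuum Robinson-Trautman solution of positive mass with spherical wave fronts can be given a small charge}, provided that half of the Cauchy data is replaced by a condition at late times.

Section 2 collects the field equations. Section 3 contains the derivations, each followed by the result that it proves. In section 4 we summarize, and state what has not been proved.

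\section{Background}

\subsection{Notation}

We set $G=c=1$ and use the signature $(+,-,-,-)$. Null infinity $\mathfrak I^+$ has Bondi coordinates $(u,\zeta,\bar\zeta)$, with $u$ the ordinary retarded time, and a dot denotes $\partial_u$. On the unit sphere $\av f$ is the average of $f$, $\Delta=\eth\bar\eth$ is the Laplacian on scalars, $\mathbf n$ is the position vector, and $\ell^a=(1,\mathbf n)$. The scalars annihilated by $\eth^2$ are the functions $v\cdot\ell$ with $v$ a constant complex four-vector, and $\av{\ell^a\eth^2\eta}=0$ for every $\eta$ of spin weight $-2$. All fields are smooth on the whole sphere.

\subsection{Type II Field Equations}

The unknowns are the angle field $L$, of spin weight one, the Maxwell components $\phi_1,\phi_2$ and a Weyl component $\mu$. With
\[
D=\eth+L\partial_u,\qquad \sigma=DL,\qquad N=\dot{\bar\sigma},
\]
the reduced Einstein-Maxwell equations \cite{Lind,N} are
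\begin{align}
(D+2\dot L)\phi_1&=0, \label{m1}\\
\dot\phi_1+(D+\dot L)\phi_2&=0, \label{m2}\\
(D+3\dot L)\mu&=-2\phi_1\bar\phi_2, \label{g1}\\
\dot\Psi&=-\tfrac14|N|^2-|\phi_2|^2, \label{g2}
\end{align}
where the mass aspect
\begin{equation}
\Psi=\mu-\tfrac14D^2\bar\sigma \label{aspect}
\end{equation}
is required to be real. To compare with \cite{N}, note that $D^2\bar\sigma=\eth^2\bar\sigma+2L\eth N+L^2\dot N+\sigma N$. Our $u$ and $L$ are $\sqrt2$ times his, and our $\phi_1,\phi_2,\mu$ are his $\phi_1^{*0}$, $\phi_2^{*0}/\sqrt2$, $-\psi_2^{*0}/2\sqrt2$.

For any $f$ one has $(Df)^{\displaystyle\cdot}=(D+\dot L)\dot f$. Hence $\dot\sigma=(D+\dot L)\dot L$ and $(D^2\bar\sigma)^{\displaystyle\cdot}=(D+2\dot L)DN+|N|^2$, so that Eq.~(\ref{g2}) is equivalent to
\begin{equation}
\dot\mu=\tfrac14(D+2\dot L)DN-|\phi_2|^2. \label{mudot}
\end{equation}

The Bondi energy-momentum on a cut $u=\alpha(\zeta,\bar\zeta)$ is $P^a=\av{\Psi\ell^a}$. The supertranslation $u\to u-\alpha$, $L\to L-\eth\alpha$ preserves $D$ and the equations. It adds the real function $\frac14\eth^2\bar\eth^2\alpha$ to $\Psi$, which does not affect $P^a$. By Eq.~(\ref{g2}), the energy-momentum radiated between two cuts, one to the future of the other, is future timelike unless $N$ and $\phi_2$ vanish between them. We define the Bondi mass by
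\[
M_B=(P\cdot P)^{1/2}\ \text{ if $P$ is future timelike},\qquad M_B=0\ \text{ otherwise}.
\]
It never increases.

Since $(D+\dot L)B=\eth B+(LB)^{\displaystyle\cdot}$, the divergence theorem shows that
\begin{equation}
\dot A+(D+\dot L)B=0\ \Longrightarrow\ \av{A+(L-\eth\alpha)B}_{u=\alpha}\ \text{is the same on all cuts}. \label{div}
\end{equation}
Applied to Eq.~(\ref{m2}) this gives the charge $q$. We assume $q\neq0$ throughout, and make $q$ real by a duality rotation.

\subsection{Twist-Free Fields}

The Robinson-Trautman-Maxwell metrics are \cite{LC,KNS}
\[
ds^2=\Big(K+r\frac{\rho'}{\rho}-\frac{2m}{r}+\frac{q^2}{r^2}\Big)d\tau^2+2\,d\tau\,dr-r^2\rho\,d\Omega^2 .
\]
Here $\rho>0$ and $m$ are real functions of $(\tau,\zeta,\bar\zeta)$, $\av\rho=1$, a prime denotes $\partial_\tau$, and $K=\rho^{-1}(1-\frac12\Delta\ln\rho)$ is the curvature of the wave front $\rho\,d\Omega^2$. In the form given in \cite{LC}, the field equations are
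\begin{equation}
\rho'=\frac{\Delta m}{2q^2},\qquad (m\rho)'=\Delta\Big(\frac K4-\frac{m^2}{8q^2}\Big). \label{RTM}
\end{equation}
Put $V=\rho^{-1/2}$ and $u=U(\tau,\zeta,\bar\zeta)$ with $U'=V$. Taking angular derivatives at fixed $\tau$, the variables of section 2.2 are
\[
L=\eth U,\quad \phi_1=\frac q{V^2},\quad \phi_2=-\frac{\bar\eth m}{2qV},\quad \mu=\frac m{V^3},\quad N=\frac{\bar\eth^2V}{V}.
\]
On the cuts of constant $\tau$ we have $P^a=\av{mV^{-3}\ell^a}$ and $P^{a\prime}=-R^a$, where
\begin{equation}
R^a=\Big\langle\frac{\ell^a}{4V}\Big(|\eth^2V|^2+\frac{|\nabla m|^2}{q^2}\Big)\Big\rangle. \label{R}
\end{equation}
Under Lorentz transformations $\tau$, $m$ and the metric $\rho\,d\Omega^2$ are invariant, while $x^a=\ell^a/V$, $P^a$ and $R^a$ are four-vectors. The Reissner-Nordstr\"om solution with velocity $v$ has $V=v\cdot\ell$ and constant $m$.

\section{The Field Equations}

\subsection{The Conserved Mass}

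We return to the twisting equations, on a region of $\mathfrak I^+$ between two cuts, either of which may be at infinity. Suppose that $\phi_1$ has no zeros, as is true for Kerr-Newman and all nearby fields. The region is simply connected, so we can define the complex functions
\[
V=(q/\phi_1)^{1/2},\qquad m=V^3\mu,
\]
up to one overall sign. Eqs.~(\ref{m1}) and (\ref{g1}) become
\begin{equation}
DV=\dot LV,\qquad Dm=-2qV\bar\phi_2. \label{Vm}
\end{equation}
Together with Eq.~(\ref{m2}) and $\dot\phi_1=-2qV^{-3}\dot V$, they give
\begin{align*}
(D+\dot L)(VDN)&=V(D+2\dot L)DN,\\
(D+\dot L)(m\phi_2)&=-2qV|\phi_2|^2+2q\mu\dot V .
\end{align*}
Now multiply Eq.~(\ref{mudot}) by $V$ and add $\mu\dot V$. The electromagnetic energy flux is absorbed into a divergence:
\[
(V\mu)^{\displaystyle\cdot}=(D+\dot L)\Big(\frac{VDN}4+\frac{m\phi_2}{2q}\Big).
\]
This has the form (\ref{div}), and we have proved

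\begin{theorem}\label{mass}
For every solution of Eqs.~(\ref{m1})--(\ref{aspect}) on which $\phi_1$ has no zeros,
\begin{equation}
M=\Big\langle V\mu-(L-\eth\alpha)\Big(\frac{VDN}4+\frac{m\phi_2}{2q}\Big)\Big\rangle_{u=\alpha} \label{M}
\end{equation}
has the same value on all cuts.
\end{theorem}

\begin{remark}
For Kerr-Newman, $M$ is the mass parameter. For a twist-free field, evaluation on a cut of constant $\tau$ gives $M=\av{m\rho}$, the integral found in \cite{LC}. Unlike $M_B$, it is unchanged by radiation.
\end{remark}

\subsection{Final States and Run-Aways}

We first evaluate $M$ on a slab $0\le u\le1$ where $N=\phi_2=0$. There Eqs.~(\ref{m2}) and (\ref{mudot}) give $\dot V=\dot\mu=0$. By Eq.~(\ref{Vm}), $m$ is constant and $\dot L=\eth V/V$, so that $0=\dot\sigma=\eth^2V/V$. Thus $V=v\cdot\ell$ for a complex vector $v$.

For any $v$ such that $v\cdot\ell$ has no zeros, direct computation gives $V^2(1+\Delta\ln V)=v\cdot v$. Divide by $V^2$, average, and then differentiate with respect to $v$:
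\begin{equation}
\av{(v\cdot\ell)^{-2}}=\frac1{v\cdot v},\qquad \av{(v\cdot\ell)^{-3}\ell^a}=\frac{v^a}{(v\cdot v)^2}. \label{boost}
\end{equation}
The charge integral says that $\av{V^{-2}}=1$, so $v\cdot v=1$, and Eq.~(\ref{M}) gives $M=m$. Since $\Psi=\mu-\frac14\eth^2\bar\sigma$ on the slab, we obtain $P=Mv$. If $M\ne0$, the real function $P\cdot\ell=MV$ has no zeros. Then $P$ is timelike, $M^2=P\cdot P>0$, and $M$ and $v$ are real. In all cases, \textit{on a non-radiating slab $M$ is real and $P$ is $\pm M$ times a future unit timelike vector}.

\begin{definition}
A solution is \emph{bounded in the future} if there are cuts $\alpha_j$, with $\min\alpha_j\to\infty$, such that $L-\eth\alpha_j$, $\mu$, $\phi_2$, $V$ and $V^{-1}$, as functions of $(u-\alpha_j,\zeta,\bar\zeta)$, are bounded in $C^5([0,1]\times S^2)$ uniformly in $j$. Boundedness in the past is defined in the same way, with $\max\alpha_j\to-\infty$.
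\end{definition}

This includes uniformly moving Kerr-Newman particles. It assumes neither smallness nor convergence, only that the fields keep returning to a bounded set.

Let the solution be bounded in the future. Then $P^0$ is bounded on the cuts $\alpha_j$, so the total energy radiated after any fixed cut is finite. Hence $P$ has a limit $P_+$, and the energy radiated through the $j$th slab tends to zero. A subsequence of the supertranslated fields converges in $C^4$ to a solution on the slab, for which $N=\phi_2=0$. The integrals $q$, $M$ and $P$ contain at most three derivatives and so pass to the limit. Therefore $M$ is real and $P_+=\pm Mv_+$. The same argument applies in the past.

If $P^0$ is never negative, then $P_+=|M|v_+$. On any cut $P=P_++J$, where $J$ is the energy-momentum still to be radiated, and
\begin{equation}
P\cdot P=M^2+2|M|\,v_+\cdot J+J\cdot J . \label{PP}
\end{equation}
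The right side exceeds $M^2$ unless $J=0$. If the solution is also bounded in the past, then the left side tends to $M^2$ as $u\to-\infty$, so nothing is ever radiated.

In that case, for $M\neq0$, we go to the rest frame, where $V=\pm1$ and $\dot L=0$. Write $L=\eth(\alpha+i\alpha')$ with $\alpha,\alpha'$ real. A supertranslation removes $\alpha$, and the reality of $\Psi$ forces $\eth^2\bar\eth^2\alpha'=0$. This is the Kerr-Newman solution, in agreement with \cite{Lind}.

\begin{theorem}\label{final}
Consider a solution, twisting or not, on which $\phi_1$ has no zeros.

(a) If it is bounded in the future, then $M$ is real and $P\to\pm Mv_+$ as $u\to\infty$, with $v_+$ a future unit timelike vector. The same holds in the past.

(b) If it is bounded in the future and $P^0\ge0$ for all $u$, then $M_B\ge|M|$ on every cut. Equality holds only if nothing is radiated after that cut.

(c) If it is defined on all of $\mathfrak I^+$, is bounded in both directions and has $P^0\geq0$, then it does not radiate. If also $M\ne0$, it is Kerr-Newman.
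\end{theorem}

\begin{remark}
Part (c) answers the question raised in \cite{N}. A particle that starts asymptotically as a Kerr-Newman particle and radiates at all cannot be brought back to any bounded motion while its energy stays non-negative. Part (b) gives a test that can be applied on a single cut: such a future is impossible once $M_B<|M|$.
\end{remark}

\subsection{The Exact Law of Motion}

From now on the field is twist-free. Define the velocity of the particle as the four-vector
\[
v^a(\tau)=\av{\rho x^a}=\av{\rho^{3/2}\ell^a}.
\]
By Eq.~(\ref{boost}) it is the usual velocity whenever the wave front is round. The first of Eqs.~(\ref{RTM}) gives
\[
v^{a\prime}=\tfrac32\av{x^a\rho'}=\frac3{4q^2}\av{(m-M)\Delta x^a}.
\]
Also $P^a-Mv^a=\av{(m-M)\rho x^a}$. Combining the two relations and using $P'=-R$, we obtain

\begin{theorem}\label{law}
Every solution of Eqs.~(\ref{RTM}) satisfies
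\begin{align}
P^a&=Mv^a-\tfrac23q^2v^{a\prime}+\Pi^a,\qquad \Pi^a=\big\langle(m-M)(\rho x^a+\tfrac12\Delta x^a)\big\rangle, \label{P}\\
Mv^{a\prime}&=\tfrac23q^2v^{a\prime\prime}-R^a-\Pi^{a\prime}, \label{ALD}
\end{align}
with $M$ constant and $R^a$ given by Eq.~(\ref{R}).
\end{theorem}

\begin{remark}
For a round front at rest, $x^a+\frac12\Delta x^a=(1,\mathbf 0)$, so $\Pi^a=0$. Thus $\Pi^a$ is a momentum due to deformation. If in addition $m-M$ is a pure dipole, then $m=M-2q^2\mathbf a\cdot\mathbf n$, where $\mathbf a$ is the acceleration, and $R^a$ is the Larmor flux $-\frac23q^2(v'\cdot v')v^a$. So Eq.~(\ref{ALD}) is the relativistic ALD equation together with the recoil of all multipoles. At such an instant $P\cdot P=M^2-\frac49q^4|\mathbf a|^2$, and any non-zero acceleration fails the test of Theorem \ref{final}(b).
\end{remark}

\subsection{The Radiated Power}

We now bound the power from below, using only the values of $V$ and $m$ at one instant. Let $M>0$, let $t$ be any future unit timelike vector, and put $F=t\cdot R$. In the derivation of Eq.~(\ref{power}) below, all constants are absolute.

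The difficulty is that the particle may move arbitrarily fast relative to $t$, so we work in a frame adapted to the particle. The function $s\mapsto\av{V(s\cdot\ell)^{-3}}$ on the unit hyperboloid is Lorentz invariantly defined. By Eq.~(\ref{boost}) it tends to infinity with $s^0$, so it has a minimum. In the rest frame of a minimizer $s$ we have $\av{V\mathbf n}=0$.

In this frame the weight $t\cdot\ell$ in $F$ may be very small somewhere, but it always satisfies $\av{(t\cdot\ell)^{-2}}=1$. H\"older's inequality gives, for any $f$,
\[
\|f\|_{L^{4/3}}^2\le\Big\langle\frac{t\cdot\ell}V|f|^2\Big\rangle\Big\langle\frac{V^2}{(t\cdot\ell)^2}\Big\rangle^{1/2}\le\Big\langle\frac{t\cdot\ell}V|f|^2\Big\rangle\max V .
\]
By Eq.~(\ref{R}), therefore,
\[
\|\eth^2V\|_{L^{4/3}}^2+q^{-2}\|\nabla m\|_{L^{4/3}}^2\le4F\max V .
\]
The operator $\eth^2$ is elliptic, $V-\av V$ is orthogonal to its kernel, and $W^{2,4/3}\subset L^\infty$ on the sphere. Hence $\|V-\av V\|_{L^\infty}\le C(F\max V)^{1/2}$. Because $\av{V^{-2}}=1$, $V$ takes the value $1$ somewhere. So $e=\|V-1\|_{L^\infty}$ obeys $e^2\le CF(1+e)$. Using also $W^{1,4/3}\subset L^4$ and $M=\av{mV^{-2}}$, we find that for $F$ below an absolute constant
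\begin{equation}
\|V-1\|_{L^\infty}\le C\sqrt F\le\tfrac12,\qquad \|m-M\|_{L^4}\le C|q|\sqrt F. \label{close}
\end{equation}

Next, $V^{-3}-V^{-2}=\frac12(V^{-2}-1)+O(e^2)$, and the first term on the right has zero average. Similarly $\av{V^{-3}\mathbf n}=-3\av{V\mathbf n}+O(e^2)=O(e^2)$. Splitting $m$ into $M$ and $m-M$, we get, in the frame $s$,
\begin{equation}
\begin{aligned}
|P^0-M|&=|\av{m(V^{-3}-V^{-2})}|\le C(M+|q|)F,\\
|\mathbf P|&\le C(MF+|q|\sqrt F).
\end{aligned}\label{Pclose}
\end{equation}
Put $\kappa=1+q^2/M^2$. If $\kappa F$ is below a small absolute constant $F_0$, then $|P^0-M|+|\mathbf P|\le M/2$. So $P$ is future timelike and
\[
|M_B-M|\le|P^0-M|+|\mathbf P|^2/P^0\le CM\kappa F .
\]
If instead $\kappa F\ge F_0$, then $M\le M\kappa F/F_0$. In both cases, for a suitable absolute constant $C_0$,
\begin{equation}
t\cdot R\ \ge\ \frac{\min\{|M_B-M|,\,M\}}{T},\qquad T=C_0\Big(M+\frac{q^2}M\Big). \label{power}
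\end{equation}

We apply this to a solution defined for all $\tau\ge0$. While $P$ is future timelike, we can take $t=P/M_B$, and then
\begin{equation}
M_B'=-t\cdot R\le-T^{-1}\min\{|M_B-M|,\,M\}. \label{ode}
\end{equation}

Suppose first that $M_B=M-\delta<M$ at some time $\tau_0$. Then Eq.~(\ref{ode}) gives $M-M_B\ge\delta e^{(\tau-\tau_0)/T}$ as long as $P$ is future timelike. So $M_B$ reaches zero by the time $\tau_0+T\ln(M/\delta)$. It then stays zero, and Eq.~(\ref{power}) gives $t\cdot R\ge M/T$ for every $t$.

Suppose instead that $M_B\ge M$ for all $\tau$. Then Eq.~(\ref{ode}) gives $M_B-M=O(e^{-\tau/T})$. Since $P^0\ge M$, the total radiated energy is finite, and $P$ converges to a vector $Mv_+$. Work in the rest frame of $v_+$ and put $F=R^0$, $E=\int_\tau^\infty F$. As in Eq.~(\ref{PP}), $M_B^2\ge M^2+2ME$, so $E=O(e^{-\tau/T})$.

At late times with $\kappa F<F_0$, the vector $P/M_B$ differs from $s$ by a boost of size $O(\sqrt F)$, by Eq.~(\ref{Pclose}). It differs from $v_+$ by a boost of size $O(E)$. Hence Eq.~(\ref{close}) gives
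\[
d^2:=\min\big\{1,\ \|V-1\|_{L^\infty}^2+M^{-2}\|m-M\|_{L^4}^2\big\}=O(F+E^2)
\]
in the rest frame of $v_+$. At the remaining late times this bound is trivial. Integrating it, we arrive at

\begin{theorem}\label{dich}
Every solution of Eqs.~(\ref{RTM}) with $M>0$ obeys the inequality (\ref{power}). If the solution exists for all $\tau\geq0$, exactly one of the following holds.

(i) $M_B\ge M$ for all $\tau$. Then $P\to Mv_+$, and the solution approaches Reissner-Nordstr\"om with mass $M$ and velocity $v_+$, in the sense that
\[
M_B-M=O(e^{-\tau/T}),\qquad \int_\tau^\infty d^2\,d\tau=O(e^{-\tau/T}).
\]

(ii) $M_B(\tau_0)=M-\delta<M$ for some $\tau_0$. Then from the time $\tau_0+T\ln(M/\delta)$ on, $P$ is not future timelike and the power in every frame is at least $M/T$. In particular $P^0\to-\infty$.
\end{theorem}

\begin{remark}
No symmetry, smallness or bound on the fields is assumed. Lun and Chow \cite[Prop.~2]{LC} proved that $P^0>0$ on each cone of constant $\tau$ that contains a past marginally trapped sphere. A future-global solution with $M>0$ and such a sphere on every cone is therefore of type (i). This gives, in the mean, the convergence that they expected. In vacuum, $M_B\geq M$ follows from H\"older's inequality (see \cite{LC}), and (ii) does not arise.
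\end{remark}

\subsection{Solutions without Run-Away}

We now construct solutions of type (i) with an arbitrary initial wave front. Following Dirac's prescription for the electron \cite{Dirac}, we prescribe $\rho(0)$ and $M$, and let a condition at $\tau=\infty$ determine the rest of $m(0)$. The charge then enters as a singular perturbation, as in Spohn's treatment of the ALD equation \cite{Spohn}. The estimates are of the kind used in elliptic regularization \cite{LM}.

Write $\rho=1+\Delta h$ with $\av h=0$. The first of Eqs.~(\ref{RTM}), together with $\av{m\rho}=M$, is solved by
\[
m=M+2q^2w,\qquad w=h'-\av{\rho h'} .
\]
With $\varepsilon=8q^2$ and $\cG f=\rho(f-\av{\rho f})$, the second becomes
\begin{equation}
\cE(h):=-\varepsilon(\cG h')'-6M\Delta h'+\Delta K-\tfrac14\varepsilon\Delta(w^2)=0. \label{E}
\end{equation}
On functions of zero average $\cG$ is symmetric and positive, with inverse $f\mapsto f/\rho-\av{f/\rho}$.

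For $\varepsilon=0$ this is the vacuum Robinson-Trautman equation $\rho'=\Delta K/6M$. Chru\'sciel's theorem \cite{Ch} states that, for $M>0$ and any smooth positive initial value, it has a smooth solution $\rho^0=1+\Delta h^0$ for all $\tau\ge0$, and that this converges with all derivatives, at a fixed exponential rate, to a round metric. We choose the Lorentz frame in which the limit is $1$. We fix $0<\beta\le3/(4M)$ such that all derivatives of $h^0$ are $O(e^{-2\beta\tau})$. We assume $|q|\leq M$. Constants may now depend on $M$ and $\rho^0$, but not on $\varepsilon$.

The relevant linear operator is
\[
\cL p=-\varepsilon(\cG p')'-6M\Delta p'+\cA p,\qquad
\cA=-\tfrac12\Delta\rho^{-1}\Delta\rho^{-1}\Delta-\Delta K\rho^{-1}\Delta ,
\]
with coefficients evaluated at $\rho^0$. Here $\cA$, written as a product of operators, is the linearization of $\Delta K$. It is symmetric and elliptic of order six, with positive symbol. For functions of zero average define
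\begin{align*}
\|f\|_{k,\gamma}^2&=\int_0^\infty e^{-2\gamma\tau}\|f\|_{H^k}^2\,d\tau,\\
|p|_{k,\gamma}&=\varepsilon\|p''\|_{k,\gamma}+\|p'\|_{k+2,\gamma}+\|p_{\ge2}\|_{k+6,\gamma},
\end{align*}
where $p_{\ge2}$ is the part of $p$ with $l\ge2$. Let $Y_\gamma$ be the space with norm $\|\cdot\|_{2,\gamma}$. Let $X_\gamma$ be the space of $p$ with $p(0)=0$ and norm $|\cdot|_{2,\gamma}$. For $\gamma>0$, Hardy's inequality
\begin{equation}
\gamma\|p\|_{k,\gamma}\le\|p'\|_{k,\gamma} \label{hardy}
\end{equation}
controls the dipole part of $p$ as well. For $\gamma<0$, $p$ has a limit $p_\infty$, which is a pure dipole.

\medskip
\noindent I. \textit{The round background.} Let $\cL_0$ be $\cL$ with $\rho=1$. On harmonics with $\lambda=l(l+1)\geq2$,
\[
\cL_0=-\varepsilon\partial_\tau^2+6M\lambda\partial_\tau+\tfrac12\lambda^2(\lambda-2)=\varepsilon(b_l-\partial_\tau)(\partial_\tau+a_l),
\]
where $-a_l$ and $b_l$ are the linearized rates of \cite{LC}:
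\[
a_l=\frac{\lambda(\lambda-2)}{2S_l},\qquad b_l=\frac{\lambda S_l}{\varepsilon},\qquad S_l=3M+\sqrt{9M^2+4q^2(\lambda-2)} .
\]
We have $a_1=0$, $a_l\ge3/(2M)\ge2\beta$ for $l\ge2$, and $\varepsilon b_l\ge6M\lambda$. Let $-\beta\le\gamma\le\gamma_0$ and $\varepsilon\gamma_0\le6M$, so that $\gamma\le b_l/2$. The only solution of $\cL_0p=f$ in the weighted space is
\[
y(\tau)=\frac1\varepsilon\int_\tau^\infty e^{-b_l(\tau_1-\tau)}f(\tau_1)\,d\tau_1,\qquad
p(\tau)=\int_0^\tau e^{-a_l(\tau-\tau_1)}y(\tau_1)\,d\tau_1 .
\]
In the weighted $L^2$ norm, Young's inequality gives $\|y\|\le2\|f\|/(\varepsilon b_l)\le\|f\|/(3M\lambda)$. For $l=1$ we have $p'=y$. For $l\ge2$ we get
\[
\|p\|\le\frac{2\|y\|}{a_l}\le\frac{8\|f\|}{\lambda^2(\lambda-2)},\qquad \|p'\|\le3\|y\| .
\]
The equation itself then bounds $\varepsilon\|p''\|$. So $\cL_0:X_\gamma\to Y_\gamma$ is invertible, with a bound independent of $\varepsilon$.

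\medskip
\noindent II. \textit{The vacuum background.} Let $\cL_\theta$, $0\le\theta\le1$, be the operator with coefficients evaluated at $1+\theta(\rho^0-1)$. Let $\gamma>0$ and $(f,g)=\int_0^\infty e^{-2\gamma\tau}\av{fg}\,d\tau$. We drop the index $\gamma$ from the norms. By density it suffices to estimate smooth $p$ that vanish at $\tau=0$ and for large $\tau$. Integration by parts gives
\begin{align*}
(\cL_\theta p,p')={}&\tfrac12\varepsilon\av{p'\cG p'}_{\tau=0}-\varepsilon\gamma(\cG p',p')-\tfrac12\varepsilon(\cG'p',p')\\
&+6M(\nabla p',\nabla p')+\gamma(\cA p,p)-\tfrac12(\cA'p,p).
\end{align*}
The boundary term is non-negative. By G\aa rding's inequality, the right side is at least
\[
\big(c-C\varepsilon(1+\gamma)\big)\|p'\|_1^2+(c\gamma-C)\|p\|_3^2-C\gamma\|p\|_1^2,
\]
with $c>0$ and $C$ independent of $\gamma$ and $\theta$. By Eq.~(\ref{hardy}) the last term is no larger in size than $C\gamma^{-1}\|p'\|_1^2$. Fix $\gamma=\gamma_0$, a large odd multiple of $\beta$, and then take $\varepsilon$ small. It follows that
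\[
\|p'\|_1+\|p\|_3\le C\|\cL_\theta p\|_{-1}.
\]
A second multiplier gives
\begin{align*}
(\cL_\theta p,\Delta^2p)={}&\varepsilon(\cG p',\Delta^2p')-2\varepsilon\gamma(\cG p',\Delta^2p)\\
&+6M\gamma(\nabla\Delta p,\nabla\Delta p)+(\cA p,\Delta^2p)\\
\ge{}&c\|p\|_5^2-C\|p'\|_1^2-C\|p\|_3^2,
\end{align*}
where G\aa rding's inequality was applied to the first and last terms. Hence $\|p\|_5\le C\|\cL_\theta p\|_{-1}$. Solving the equation for $\varepsilon p''$, we obtain the case $k=-1$ of
\begin{equation}
|p|_{k,\gamma_0}\le C\|\cL_\theta p\|_{k,\gamma_0}. \label{apriori}
\end{equation}
If $Z$ is a generator of rotations, the commutator only differentiates coefficients, so $\|[Z,\cL_\theta]p\|_k\le C|p|_k$. Applying Eq.~(\ref{apriori}) to $Zp$ thus raises $k$ by one, and we reach $k=2$. By step I and the method of continuity in $\theta$, $\cL:X_{\gamma_0}\to Y_{\gamma_0}$ is invertible, uniformly in $\varepsilon$.

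It remains to obtain decay. For $\gamma>0$ the operator $\cL-\cL_0$ maps $X_\gamma$ boundedly into $Y_{\gamma-2\beta}$. Let $f\in Y_{-\beta}$, and let $p\in X_{\gamma_0}$ solve $\cL p=f$. Then $\cL_0p=f-(\cL-\cL_0)p$, and step I, including its uniqueness statement, shows that $p\in X_{\gamma_0-2\beta}$. After finitely many repetitions $p\in X_{-\beta}$. Therefore
\begin{equation}
\cL:X_{-\beta}\to Y_{-\beta}\ \text{ is invertible, uniformly for small $\varepsilon$.} \label{iso}
\end{equation}

\medskip
\noindent III. \textit{The non-linear equation.} Write $|p|$ for the norm of $X_{-\beta}$ and $p_\infty=\mathbf b\cdot\mathbf n$. The trace inequality and Eq.~(\ref{hardy}), the latter integrated from $\tau=\infty$, give
\begin{equation}
|\mathbf b|+\|p-p_\infty\|_{8,-\beta}+\sup_\tau e^{\beta\tau}\big(\|p-p_\infty\|_{H^6}+\sqrt\varepsilon\,\|p'\|_{H^3}\big)\le C|p|. \label{trace}
\end{equation}
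The charge may change the final velocity, and the ansatz must allow for this. The round density $\rho_{\mathbf b}=(\sqrt{1+|\mathbf b|^2}+\mathbf b\cdot\mathbf n)^{-2}$ has the potential $\mathbf b\cdot\mathbf n+Q(\mathbf b)$, with $Q=O(|\mathbf b|^2)$. Take a smooth $\chi(\tau)$ that vanishes near $0$ and equals $1$ for $\tau\ge1$, and set
\begin{equation}
h=h^0+p+\chi Q(\mathbf b),\qquad \Phi(p)=\cE(h). \label{ansatz}
\end{equation}
Then $\rho(0)=\rho^0(0)$, and $\rho>0$ if $|p|$ is small. We claim that on a fixed small ball $\Phi$ is a smooth map from $X_{-\beta}$ to $Y_{-\beta}$, and that its derivative $d\Phi$ satisfies
\begin{equation}
\|\Phi(0)\|\le C\varepsilon,\qquad \|d\Phi(p)-\cL\|\le C(|p|+\sqrt\varepsilon). \label{claim}
\end{equation}
The first bound holds because $h^0$ solves the vacuum equation. For the rest we examine the terms of Eq.~(\ref{E}).

By Eq.~(\ref{trace}), $e^{\beta\tau}(\rho-\rho_{\mathbf b})$ lies in $L^2H^6\cap L^\infty H^4$. Since $K(\rho_{\mathbf b})=1$, the Sobolev product estimates show that $\Delta K$ is a smooth $Y_{-\beta}$-valued function of $p$, with bounds independent of $\varepsilon$. Its derivative is $\cA+O(|p|)$. Likewise, the derivative of $6M\Delta h'$ is $6M\Delta\partial_\tau+O(|p|)$.

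Next, $\varepsilon h''$ has norm $O(|p|+\varepsilon)$ in $Y_{-\beta}$, and $\rho-\rho^0=O(|p|)$ in $L^\infty H^4$. So the derivative of $\varepsilon\cG h''$ differs from the term $\varepsilon\cG\partial_\tau^2$ of $\cL$ by $O(|p|+\varepsilon)$.

The remaining terms are $\varepsilon\cG'h'=\varepsilon(w\Delta h'-\rho\av{h'\Delta h'})$ and $\frac14\varepsilon\Delta(w^2)$. They are quadratic in $h'$, with two angular derivatives in all, and polynomial in $\rho$. Their norms are at most $C\varepsilon\sup_\tau\|h'\|_{H^3}\|h'\|_{4,-\beta}$, which is $O(\sqrt\varepsilon)$ by Eq.~(\ref{trace}). The same product estimate bounds their derivatives by $O(\sqrt\varepsilon)$. The term $\varepsilon\cG'\partial_\tau$ of $\cL$ is $O(\varepsilon)$. This proves Eq.~(\ref{claim}).

By Eqs.~(\ref{iso}) and (\ref{claim}), $p\mapsto p-\cL^{-1}\Phi(p)$ is a contraction of a ball whose radius is independent of $\varepsilon$. Its fixed point satisfies $|p|\le C\varepsilon$. By Eq.~(\ref{trace}), $w$ is then uniformly bounded, so $m=M+O(q^2)$.

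For smoothness we use Angenent's parameter argument \cite{Ang}. Replace $h^0$ in Eq.~(\ref{ansatz}) by $h^0\circ O$, with $O$ a rotation. The resulting map is smooth in $(O,p)$ and vanishes at $(O,p\circ O)$. Since $d\Phi(p)$ is invertible and $p\circ O$ is continuous in $O$, the implicit function theorem shows that $O\mapsto p\circ O\in X_{-\beta}$ is smooth near the identity. So all angular derivatives of $p$ lie in $X_{-\beta}$. Solving Eq.~(\ref{E}) for $h''$ then gives smoothness and decay of the time derivatives.

\begin{theorem}\label{exist}
Let $M>0$, and let $\rho_0$ be any smooth positive function with $\av{\rho_0}=1$. There is a $q_0>0$ such that, for $0<|q|<q_0$, Eqs.~(\ref{RTM}) have a smooth solution for all $\tau\ge0$ with $\rho(0)=\rho_0$ and conserved mass $M$. It converges exponentially, with all derivatives, to a Reissner-Nordstr\"om solution of mass $M$ and charge $q$. If $\rho^0$ is the vacuum solution with the same $\rho_0$ and $M$, then
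\[
\sup_{\tau\ge0}\big(\|\rho-\rho^0\|_{H^4}+\|m-M\|_{L^\infty}\big)\le Cq^2 .
\]
It is the only solution of the form (\ref{ansatz}) in a ball of $X_{-\beta}$ whose radius does not depend on $q$.
\end{theorem}

\subsection{Run-Away Solutions}

To see that run-aways really occur, fix any $M>0$ and $q\ne0$, and work on $-\infty<\tau\le0$. We have $b_1=3M/(2q^2)$ and $b_l\ge3b_1$ for $l\geq2$. Put $\nu=\frac32b_1$. Use the norms of section 3.5 on this half-line, with weight $\gamma=\nu$ and with all of $p$ in place of $p_{\geq2}$. Impose only the condition $p_{\ge2}(0)=0$. Constants may now depend on $q$.

The operator $\cL_0$ is again invertible. Indeed, $z=\varepsilon(b_lp-p')$ obeys $z'+a_lz=f$, and integration from $-\infty$ gives $\|z\|\le\|f\|/(a_l+\nu)$. For $l=1$ we recover $p$ by integrating from $-\infty$, which is possible because $b_1<\nu$. For $l\ge2$ we integrate backwards from $\tau=0$, and $b_l\ge2\nu$ gives $\|p\|\le2\|z\|/(\varepsilon b_l)$ and $\varepsilon\|p'\|\le3\|z\|$. Both $a_l$ and $b_l$ grow like $\lambda^{3/2}$, so these are the required bounds. No homogeneous solution satisfies both the weight and the boundary condition.

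Now put $h=\boldsymbol\eta\cdot\mathbf n\,e^{b_1\tau}+p$, whose first term is annihilated by $\cL_0$. The difference $\cE(h)-\cL_0h$ is at least quadratic in $h$. Since $2b_1>\nu$, the product estimates of step III show that it is a smooth function of $(\boldsymbol\eta,p)$ with values in the weighted space. The implicit function theorem gives a solution $p=O(|\boldsymbol\eta|^2)$, which is smooth by the rotation argument. As $\tau\to-\infty$, $P$ tends to $(M,\mathbf 0)$, while $\nabla m\not\equiv0$ if $\boldsymbol\eta\neq0$. Hence $M_B<M$.

\begin{theorem}\label{run}
For every $M>0$, $q\neq0$ and sufficiently small $\boldsymbol\eta\ne0$, Eqs.~(\ref{RTM}) have a smooth solution on $\tau\le0$ with
\[
h=\boldsymbol\eta\cdot\mathbf n\,e^{3M\tau/2q^2}+O\big(|\boldsymbol\eta|^2e^{9M\tau/4q^2}\big)
\]
and $M_B<M$ throughout. Any smooth continuation either ends at a finite $\tau$ or is of type (ii).
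\end{theorem}

\section{Summary and Discussion}

\subsection{Summary}

The twisting type II equations conserve the mass (\ref{M}). It is the final mass of every bounded solution of non-negative energy, while radiation strictly lowers a positive Bondi mass. For this reason a run-away cannot be damped.

Without twist, $M$ is the inertial mass in the exact law of motion
\[
Mv^{a\prime}=\tfrac23q^2v^{a\prime\prime}-R^a-\Pi^{a\prime},
\]
and it separates the two possible futures through the inequality
\[
M_B'\le-T^{-1}\min\{|M_B-M|,\,M\},
\]
valid while $P$ is future timelike. A Bondi mass that stays above $M$ tends to it exponentially. One that falls below $M$ departs from it exponentially. Solutions that settle down exist for every initial wave front when the charge is small, and run-aways exist for every charge.

\subsection{Discussion}

Type II particles thus reproduce the classical electron in more than its equation of motion. They inherit its run-aways, and the non-linear terms of general relativity do not remove them. They also inherit Dirac's remedy. In the twist-free case that remedy takes a natural form: among future-global solutions with $M>0$, those that settle down are exactly those whose Bondi energy stays positive.

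Theorem \ref{exist} does not conflict with the ill-posedness proved in \cite{KKR}. The growing modes found there are excited when $\rho$ and $m$ are both prescribed. With $\rho(0)$, $M$ and a late-time condition as data, smoothness of $\rho(0)$ is enough, and the vacuum solution is the limit of the charged ones.

Several things have not been proved. Theorems \ref{mass} and \ref{final} hold with twist, but they assume that $\phi_1$ has no zeros, and the second needs a boundedness hypothesis. We have not constructed radiating solutions with twist, nor an exact form of Newman's angular momentum law. The convergence of the fields in Theorem \ref{dich}(i) is in the mean, and we have not excluded brief concentrations at late times. Finally, the bound $q_0$ in Theorem \ref{exist} depends on the initial wave front. Whether every front can carry every charge remains open.

\end{document}
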